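\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem}{Open problem}

\newcommand{\G}{\mathcal{G}}

\title{Recognizing graphs with bisimplicial separators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\G_k$ be the class of graphs in which every minimal separator is a union of $k$ cliques. The class $\G_1$ consists of the chordal graphs, and $\G_2$ contains all $1$-perfectly orientable graphs. Milani\v c, Penev, Piva\v c, and Vu\v skovi\'c showed that recognizing $\G_k$ is NP-hard for $k\ge 3$ and left the case $k=2$ open. We settle this case. More precisely, we: (i) show that membership in $\G_2$ depends only on $O(n^3)$ separators determined by pairs of vertices, (ii) recognize $\G_2$ in time $O(n^3(n+m))$, (iii) detect $K_{2,3}$ as an induced minor in time $O(n^{3.38}(n+m))$, improving on the known bound $O(n^{13}(n+m))$, and (iv) prove that recognizing $\G_k$ is $\Pi_2^p$-complete for every $k\ge 3$.
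\end{abstract}

\noindent\textbf{Keywords:} minimal separator, bisimplicial separator, induced minor, co-bipartite graph, $1$-perfectly orientable graph, recognition algorithm\\
\noindent\textbf{MSC (2020):} 05C75, 05C85, 05C83, 68Q17

\section{Introduction}

Several important graph classes are determined by the structure of their minimal separators. The classical example is Dirac's theorem~\cite{Dirac}, by which a graph is chordal if and only if all its minimal separators are cliques. Following Milani\v c, Penev, Piva\v c, and Vu\v skovi\'c~\cite{MPPV}, for $k\ge 1$ we denote by $\G_k$ the class of graphs in which every minimal separator is a union of $k$ (possibly empty) cliques. A separator that is a union of two cliques is called {\it bisimplicial}.

The class $\G_2$ is closely related to the {\it $1$-perfectly orientable} graphs, which are the graphs having an orientation in which every out-neighborhood is a clique. They include all chordal graphs and all circular arc graphs. Hartinger and Milani\v c~\cite{HM} proved that $1$-perfect orientability is preserved by taking induced minors. They also proved, by a parity argument along the odd cycle, that none of the graphs
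$$F_\ell=\overline{K_2+C_\ell}\,,\qquad \ell\ge 3 \text{ odd},$$
is $1$-perfectly orientable. A minimal separator that is not bisimplicial yields some $F_\ell$ after its two sides are contracted and the unneeded vertices are deleted. Hence every $1$-perfectly orientable graph belongs to $\G_2$.

It was shown in~\cite{MPPV} that the graphs $F_\ell$ are exactly the minimal forbidden induced minors for $\G_2$, and that maximum weight cliques and independent sets can be found in polynomial time in this class. The same paper proves that recognizing $\G_k$ is NP-hard for every $k\ge 3$, and it recognizes the diamond-free graphs in $\G_2$ in polynomial time. The complexity of recognizing $\G_2$ itself was left as an open problem and, to the best of our knowledge, has remained open.

Neither description of $\G_2$ gives an efficient algorithm directly. A graph in $\G_2$ can have exponentially many minimal separators, as two cliques joined by a perfect matching show. The list of forbidden induced minors is infinite, and testing even for one fixed induced minor can be NP-complete~\cite{FKMP}. The smallest graph on the list, $F_3\cong K_{2,3}$, was handled by Dallard, Dumas, Hilaire, Milani\v c, Perez, and Trotignon~\cite{DDHMPT}. Their algorithm searches for certain Truemper configurations and runs in time $O(n^{13}(n+m))$ on graphs with $n$ vertices and $m$ edges.

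Like the argument in~\cite{HM}, ours works in the complement and follows parity around the odd cycle of $F_\ell$. There parity excludes an orientation. Here it shrinks one of the two contracted sets, until that set is a path whose ends determine the separator. We obtain the following results.
\begin{itemize}
\item If some minimal separator is not bisimplicial, then one such separator is the neighborhood of a component of $G-N[\{x,y\}]$ for some vertices $x,y$ (Theorem~\ref{thm:main} and Corollary~\ref{cor:char}).
\item The class $\G_2$ can be recognized in time $O(n^3(n+m))$, which solves the problem from~\cite{MPPV} (Theorem~\ref{thm:alg}).
\item An induced minor $K_{2,3}$ can be detected in time $O(n^{3.38}(n+m))$ (Theorem~\ref{thm:k23}).
\item For every $k\ge 3$, recognizing $\G_k$ is $\Pi_2^p$-complete (Theorem~\ref{thm:hard}). Thus the complexity of recognizing $\G_k$ is now determined for all $k$.
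\end{itemize}

Section~\ref{sec:prelim} contains the definitions and two basic lemmas. The structural result is proved in Section~\ref{sec:pairs}, and the algorithms are derived in Section~\ref{sec:alg}. Section~\ref{sec:hard} treats the case $k\ge 3$.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite, simple, and undirected. We write $\overline G$ for the complement of $G$ and $+$ for disjoint union. For $X\subseteq V(G)$, the set $N(X)$ consists of the vertices outside $X$ with a neighbor in $X$, and $N[X]=X\cup N(X)$. The set $X$ is {\it connected} if it is nonempty and $G[X]$ is connected. Components are identified with their vertex sets. Two disjoint sets are {\it complete} ({\it anticomplete}) to each other if all (none) of the possible edges between them are present.

A graph $F$ is an {\it induced minor} of $G$ if it arises from $G$ by deleting vertices and contracting edges. Equivalently, $G$ has disjoint connected {\it branch sets}, one for each vertex of $F$, such that two of them are anticomplete exactly when the corresponding vertices are non-adjacent.

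A component $K$ of $G-S$ is {\it full} if $N(K)=S$. A {\it minimal separator} is an inclusion-minimal set separating some two non-adjacent vertices. It is well known that $S$ is a minimal separator if and only if $G-S$ has at least two full components.

A {\it separated pair} is a pair $(A,B)$ of disjoint connected sets that are anticomplete to each other. Its {\it interface} is the set $N(A)\cap N(B)$. An {\it anticycle} of $G$ is a cycle of $\overline G$, not necessarily induced. Thus a set of vertices is a union of two cliques if and only if it contains no odd anticycle, and an anticycle of length $3$ is an independent set of size $3$.

The next two lemmas are essentially known (see~\cite{DMS,MPPV}). We prove them in the form in which we need them.

\begin{lemma}\label{lem:interface}
For every separated pair $(A,B)$, there is a minimal separator that intersects every connected set meeting both $N(A)$ and $N(B)$. In particular, $G\in\G_k$ if and only if the interface of every separated pair of $G$ is a union of $k$ cliques.
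\end{lemma}

\begin{proof}
Let $L$ be the component of $G-N[B]$ containing $A$. Then $N(L)\subseteq N(B)$. Hence both $L$ and the component of $G-N(L)$ containing $B$ are full, and $N(L)$ is a minimal separator. A connected set meeting $N(A)$ and $N(B)$ has a vertex in $N[L]$ and a vertex outside $L$, so it meets $N(L)$.

Applying this to single vertices shows that every interface is contained in a minimal separator. Conversely, every minimal separator is the interface of two of its full components.
\end{proof}

\begin{lemma}\label{lem:minors}
For every graph $G$ and every odd $\ell\ge 3$, the following conditions are equivalent:
\begin{enumerate}
\item $G$ has $F_j$ as an induced minor for some odd $j$ with $3\le j\le \ell$.
\item Some minimal separator of $G$ contains an odd anticycle of length at most $\ell$.
\item The interface of some separated pair of $G$ contains an odd anticycle of length at most $\ell$.
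\end{enumerate}
\end{lemma}

\begin{proof}
For $1\Rightarrow 2$, let $A,B$ be the branch sets for the two vertices of the $K_2$ in $\overline{F_j}$, and let $X_1,\ldots,X_j$ be those for the cycle, in cyclic order. By Lemma~\ref{lem:interface}, some minimal separator contains a vertex of each $X_i$. Consecutive sets $X_i$ are anticomplete, so these vertices form an anticycle of length $j$.

For $2\Rightarrow 3$, take two full components of the separator.

For $3\Rightarrow 1$, let $C$ be a shortest odd anticycle in the interface of $(A,B)$. It is an induced cycle of $\overline G$. Deleting the vertices outside $A\cup B\cup V(C)$ and contracting each of $A$ and $B$ to a vertex gives $F_{|V(C)|}$.
\end{proof}

\section{A characterization in terms of pairs of vertices}\label{sec:pairs}

To test chordality, it suffices to inspect the separators that lie next to a single vertex.

\begin{theorem}[Lekkerkerker and Boland~\cite{LB}]\label{thm:LB}
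A graph $G$ is chordal if and only if $N(K)$ is a clique for every vertex $x$ and every component $K$ of $G-N[\{x\}]$.
\end{theorem}

Berry, Bordat, and Heggernes~\cite{BBH} gave a characterization of weakly chordal graphs of the same kind, with edges in place of vertices. We use arbitrary pairs. Call a set $S\subseteq V(G)$ an {\it anchored separator} if there are vertices $x,y$, possibly equal, and a component $K$ of $G-N[\{x,y\}]$ such that
\begin{enumerate}[(a)]
\item $S=N(K)$, and
\item $x$ and $y$ lie in the same component of $G-N[K]$.
\end{enumerate}
Every vertex of such a set $S$ is adjacent to $x$ or $y$. Hence $K$ and the component in (b) are full components of $G-S$, and $S$ is a minimal separator.

\begin{theorem}\label{thm:main}
Let $\ell\ge 3$ be odd. If some minimal separator of a graph $G$ contains an odd anticycle of length at most $\ell$, then so does some anchored separator of $G$.
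\end{theorem}

Two remarks precede the proof. First, non-adjacent anchors $x,y$ cannot be avoided. Take a cycle of length $2r+2$, where $r\ge 3$, with opposite vertices $u$ and $v$. Add a vertex $s$ adjacent to all vertices of the cycle except $u$ and $v$. The only minimal separator that is not bisimplicial is $\{s,u,v\}$, and a neighbor of $u$ is never equal or adjacent to a neighbor of $v$.

Second, two elementary devices in the proof are familiar. Considering private neighbors of the vertices of a minimal branch set is standard in the study of induced minors. Moving a vertex from a separator into one of its sides is the basic step in the enumeration of minimal separators by Berry, Bordat, and Cogis~\cite{BBC}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Call a separated pair {\it bad} if its interface contains an odd anticycle of length at most $\ell$. By Lemma~\ref{lem:minors}, a bad pair exists. Choose a bad pair $(A,B)$ with $|A|$ minimum, and let $C$ be such an anticycle in its interface. Replacing $B$ with the component of $G-N[A]$ that contains it keeps $C$ in the interface. We may therefore assume that
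\begin{equation}\label{eq:B}
V(C)\subseteq N(B)\subseteq N(A)\,.
\end{equation}

Call a vertex $v\in A$ {\it removable} if $A\setminus\{v\}$ is connected (and so nonempty). For a removable vertex $v$, let $P(v)$ be the set of vertices of $C$ whose only neighbor in $A$ is $v$. The sets $P(v)$ are pairwise disjoint. Each of them is nonempty, since otherwise $(A\setminus\{v\},B)$ would be bad.

\medskip
\noindent{\it Claim 1. The graph $G[A]$ is a path.}

Suppose first that there are at least three removable vertices. Mark the vertices of $C$ that belong to some set $P(v)$. At least three vertices are marked, so they divide $C$ into at least three paths of $\overline G$, each with marked ends and no marked internal vertex. Since $C$ is odd, one of these paths, say $Q$, has odd length. This length is at most $|V(C)|-2$. Let $c$ and $c'$ be the ends of $Q$.

Choose a removable vertex $v$ with $c,c'\notin P(v)$, choose $p\in P(v)$, and set
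$$A'=A\setminus\{v\}\,,\qquad B'=B\cup\{p\}\,.$$
The vertex $p$ has a neighbor in $B$ and none in $A'$, so $(A',B')$ is a separated pair. Its interface contains $v$, which is adjacent to $p$ and has a neighbor in $A'$. No vertex of $Q$ belongs to $P(v)$. Hence every vertex of $Q$ differs from $p$ and has a neighbor in $A'$, as well as one in $B$. So the interface also contains $V(Q)$.

Each of $c$ and $c'$ has a unique neighbor in $A$, and this neighbor is not $v$. Thus $v$ is non-adjacent in $G$ to both ends of $Q$, and it closes $Q$ to an odd anticycle of length at most $|V(C)|$. Therefore $(A',B')$ is bad, contrary to the choice of $A$.

It follows that at most two vertices are removable. If $G[A]$ had a vertex of degree at least $3$, then it would have a spanning tree with at least three leaves, all of them removable. If $G[A]$ were a cycle, then all its vertices would be removable. This proves Claim 1.

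\medskip
Let $x$ and $y$ be the ends of the path $G[A]$, with $x=y$ if $|A|=1$.

\medskip
\noindent{\it Claim 2. Every vertex of $N(B)$ is adjacent to $x$ or to $y$.}

Suppose that $z\in N(B)$ is adjacent to neither. By~\eqref{eq:B}, the vertex $z$ has a neighbor in $A'=A\setminus\{x,y\}$. In particular $|A|\ge 3$, the set $A'$ is connected, and $x$ and $y$ are non-adjacent and removable. Choose $p\in P(x)$ and $q\in P(y)$, and set $B'=B\cup\{p,q\}$. Both $p$ and $q$ have a neighbor in $B$ and none in $A'$. Hence $(A',B')$ is a separated pair, and $z\notin\{p,q\}$.

The interface of $(A',B')$ contains $x$, $y$, and $z$. These three vertices are pairwise non-adjacent, so they form an anticycle of length $3$. Thus $(A',B')$ is bad, again contrary to the choice of $A$. This proves Claim 2.

\medskip
The set $B$ is connected and disjoint from $N[\{x,y\}]$. By Claim 2, it is a component of $G-N[\{x,y\}]$. The path $G[A]$ joins $x$ and $y$ in $G-N[B]$. Hence $N(B)$ is an anchored separator, and it contains $C$ by~\eqref{eq:B}.
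\end{proof}

Anchored separators are minimal separators. So Theorem~\ref{thm:main}, applied with $\ell\ge |V(G)|$ and with $\ell=3$, together with Lemma~\ref{lem:minors}, gives the following analogues of Theorem~\ref{thm:LB}.

\begin{corollary}\label{cor:char}
For every graph $G$, the following conditions are equivalent:
\begin{enumerate}
\item $G\in\G_2$.
\item $G$ has no induced minor $F_\ell$ with $\ell\ge 3$ odd.
\item Every anchored separator of $G$ is a union of two cliques.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{cor:k23}
A graph has $K_{2,3}$ as an induced minor if and only if one of its anchored separators contains three pairwise non-adjacent vertices.
\end{corollary}

\section{Recognition algorithms}\label{sec:alg}

In this section, $G$ has $n$ vertices and $m$ edges.

\begin{theorem}\label{thm:alg}
There is an algorithm that, in time $O(n^3(n+m))$, either finds a minimal separator of $G$ that is not a union of two cliques or correctly reports that $G\in\G_2$.
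\end{theorem}

\begin{proof}
Enumerate the triples $(x,y,K)$, where $x,y\in V(G)$ and $K$ is a component of $G-N[\{x,y\}]$. There are at most $n^3$ of them. For each triple, compute $S=N(K)$ and check whether $x$ and $y$ lie in the same component of $G-N[K]$. This takes time $O(n+m)$, and the triples that pass the check yield all anchored separators.

For each anchored separator $S$, test whether it is a union of two cliques. If $G[S]$ has fewer than $|S|(|S|-2)/4$ edges, then it is not. Otherwise $|S|^2=O(n+m)$, so we can construct the complement of $G[S]$ and test it for bipartiteness in time $O(n+m)$. Output the first separator that fails the test. If there is none, then $G\in\G_2$ by Corollary~\ref{cor:char}.
\end{proof}

\begin{theorem}\label{thm:k23}
Whether $G$ has $K_{2,3}$ as an induced minor can be decided in time $O(n^{3.38}(n+m))$, and in time $O(n^4(n+m))$ without fast matrix multiplication.
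\end{theorem}

\begin{proof}
List the anchored separators as above. By Corollary~\ref{cor:k23}, it suffices to search for a triangle in $\overline G[S]$ for each of them. Given the adjacency matrix of $G$, this takes time $O(|S|^{\gamma})$, where $\gamma=3$ by exhaustive search and $\gamma=2.38$ by matrix multiplication~\cite{CW,IR}.

Fix $x$ and $y$. Each vertex of $N(K)$ sends an edge to $K$, and these edges are distinct for distinct components $K$ of $G-N[\{x,y\}]$. Hence $\sum_K|N(K)|\le m$, and so $\sum_K|N(K)|^\gamma\le n^{\gamma-1}m$. Summing over all pairs $x,y$ and adding the time for the listing gives the two bounds.
\end{proof}

Chordal graphs can be recognized in linear time, so there may be room for further improvement.

\begin{problem}
Can the class $\G_2$ be recognized in time $O(n(n+m))$?
\end{problem}

\section{Separators covered by three or more cliques}\label{sec:hard}

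Suppose that, for some $k\ge 3$, membership in $\G_k$ could be decided by inspecting a list of separators computable in polynomial time, as in Corollary~\ref{cor:char}. Then clique covers of the listed separators would certify membership, and the problem would be in NP. Our last result excludes this unless the polynomial hierarchy collapses.

\begin{theorem}\label{thm:hard}
For every fixed $k\ge 3$, deciding whether a graph belongs to $\G_k$ is $\Pi_2^p$-complete.
\end{theorem}

\begin{proof}
The problem is in $\Pi_2^p$, since it asks whether for every minimal separator there is a cover by $k$ cliques. For hardness, we reduce from deciding the truth of a sentence
$$\Phi=\forall u_1\ldots u_d\ \exists e_1\ldots e_{d'}\ \varphi\,,$$
where $\varphi$ is a Boolean formula. This problem is $\Pi_2^p$-complete~\cite{Stockmeyer,Wrathall}. We first treat $k=3$, constructing the complement $H$ of the instance in three steps. All colorings below are proper.

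\medskip
\noindent{\it Step 1: encoding the formula.}
Introduce new variables $\sigma$ and $g_i,h_i$ for $1\le i\le d$, and let
$$\psi=\neg\sigma\vee\Big(\varphi\wedge\bigwedge_{i=1}^d\big((g_i\rightarrow u_i)\wedge(u_i\rightarrow h_i)\big)\Big)\,.$$
The standard reduction from satisfiability to $3$-colorability~\cite{GJS} gives, in polynomial time, a graph with a triangle $\{t,f,r\}$ and a vertex for each variable of $\psi$, with the following property. If the colors of $t$ and $f$ are read as true and false, then the restrictions of its $3$-colorings to the variable vertices are exactly the assignments satisfying $\psi$.

Add vertices $a_0,\ldots,a_d$ and $b_0,\ldots,b_d$, the edge $a_0b_0$, and the edges $a_ib_j$ for all $i\ne j$. We call these the {\it crown} vertices and edges. For $1\le i\le d$, join $a_i$ to $t,r,g_i$ and join $b_i$ to $f,r,h_i$. Denote the resulting graph by $R$. For $I\subseteq\{1,\ldots,d\}$, let
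$$A_I=\{a_0\}\cup\{a_i\mid i\ge 1,\ i\notin I\}\,,\qquad B_I=\{b_0\}\cup\{b_i\mid i\in I\}\,,\qquad D_I=A_I\cup B_I\,.$$
Say that $I$ is {\it good} if $\varphi$ has a satisfying assignment in which $u_i$ is true exactly for $i\in I$. Thus $\Phi$ is true if and only if every $I$ is good. The graph $R$ has the following properties.
\begin{enumerate}[(a)]
\item $R$ is $3$-colorable.
\item $R-D_I$ has a $3$-coloring in which $\sigma$ and $t$ have the same color if and only if $I$ is good.
\end{enumerate}
For (a), make $\sigma$, all $h_i$, and all $a_i$ false, and make all $g_i$ and all $b_i$ true. For (b), note that the presence of $a_i$, where $i\ge1$, forces $g_i$ to be true, and the presence of $b_i$ forces $h_i$ to be false. If $\sigma$ is true, then $\varphi$ is satisfied, with $u_i$ true for $i\in I$ and false otherwise. Conversely, if $I$ is good, take a corresponding assignment, make $\sigma$ true, set $g_i=h_i=u_i$, and color the crown vertices as in (a).

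\medskip
\noindent{\it Step 2: removing $4$-cycles.}
We use a folklore gadget. Fix a graph of girth at least $5$ that is not $3$-colorable~\cite{Erdos} and is edge-minimal with this property. Delete one of its edges $pq$, and attach a pendant vertex $p'$ to $q$. The resulting graph is $3$-colorable, and each of its $3$-colorings gives $p$ and $q$ the same color. So a coloring of $p$ and $p'$ extends to the gadget if and only if their colors differ. The gadget has no cycle of length less than $5$, and the distance from $p$ to $p'$ is at least $5$.

Replace every non-crown edge of $R$ with a copy of the gadget, identifying $p$ and $p'$ with the ends of the edge, and call the result $R'$. If one end is deleted, the rest of the gadget places no restriction on the other end. Hence (a) and (b) hold for $R'$ as well. Moreover, every $4$-cycle of $R'$ consists of crown edges.

\medskip
\noindent{\it Step 3: adding a chain.}
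Let $v_1,\ldots,v_M$ be the vertices of $R'$ other than $a_0$ and $b_0$. Set $z_0=\sigma$ and $z_M=t$. Add new vertices $z_1,\ldots,z_{M-1}$, and new vertices $w_j,w_j'$ for $1\le j\le M$. Join $w_j$ and $w_j'$ to each other and to both $z_{j-1}$ and $z_j$, and join $w_j$ to $v_j$. Let $H$ be the resulting graph, and let $Z=\{z_1,\ldots,z_{M-1},w_1,\ldots,w_M\}$. We claim the following.
\begin{enumerate}
\item[(c)] $H-D_I$ is $3$-colorable if and only if $I$ is good.
\item[(d)] $H-z$ is $3$-colorable for every $z\in Z$. In particular, $H$ is $4$-colorable.
\item[(e)] Every vertex outside $Z\cup\{a_0,b_0\}$ has a neighbor in $Z$, and every $4$-cycle of $H-Z$ consists of crown edges.
\end{enumerate}
In a $3$-coloring, the edge $w_jw_j'$ forces $z_{j-1}$ and $z_j$ to have the same color. Conversely, if they have the same color, then the other two colors can be assigned to $w_j$ and $w_j'$ so that $w_j$ avoids the color of $v_j$. Hence (c) follows from (b).

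For (d), let $z\in\{w_j,z_j\}$ and start from any $3$-coloring of $R'$. Give $z_0,\ldots,z_{j-1}$ the color of $\sigma$, and give the remaining vertices $z_i\ne z$ the color of $t$. Every surviving pair $w_i,w_i'$ can be colored as above. If $z=w_j$, then $w_j'$ has only two neighbors left and can be colored too.

For (e), note that $w_j$ is adjacent to $v_j$ and $w_j'$, and that $H-Z$ consists of $R'$ and the vertices $w_j'$, which have degree at most $1$ in $H-Z$.

\medskip
\noindent{\it Correctness for $k=3$.}
Let $G=\overline H$. By Lemma~\ref{lem:interface}, we have $G\in\G_3$ if and only if $H[S]$ is $3$-colorable for the interface $S$ of every separated pair of $G$.

Suppose that $\Phi$ is false, and let $I$ be a set that is not good. Then $(A_I,B_I)$ is a separated pair of $G$. In $G$, every non-crown vertex is adjacent to both $a_0$ and $b_0$. Also, $a_i$ is adjacent to $a_0$ and $b_i$, and $b_i$ is adjacent to $b_0$ and $a_i$, for all $i\ge 1$. Hence the interface is $V(G)\setminus D_I$, and $G\notin\G_3$ by (c).

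Suppose now that $\Phi$ is true, and let $(A,B)$ be a separated pair of $G$ with interface $S$. In the rest of this part, adjacency refers to $H$. Thus $A$ is complete to $B$, and no vertex of $S$ is complete to $A$ or to $B$. By (d), we may assume that $Z\subseteq S$.

If one of $A$ and $B$ is a single vertex $v$, then $v$ has no neighbor in $Z$. By (e), we then have $v\in\{a_0,b_0\}$, so all edges between $A$ and $B$ are crown edges. If $|A|,|B|\ge 2$, then every edge between $A$ and $B$ lies on a $4$-cycle of $H-Z$, and (e) gives the same conclusion. Up to symmetry, it follows that $A\subseteq\{a_0,\ldots,a_d\}$ and $B\subseteq\{b_0,\ldots,b_d\}$.

Let $I=\{i\ge 1\mid b_i\in B\}$. Every vertex of $A_I$ is complete to $B$, the vertex $b_0$ is complete to $A$, and the other vertices of $B_I$ belong to $B$. Hence $S\cap D_I=\emptyset$. Since $I$ is good, $H[S]$ is $3$-colorable by (c). Therefore $G\in\G_3$.

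\medskip
\noindent{\it The case $k\ge 4$.}
Obtain $G'$ from $G$ by adding a set $W$ of $k-3$ new vertices, each adjacent in $G'$ exactly to $a_0$ and $b_0$. Let $S$ be the interface of a separated pair $(A,B)$ of $G'$. If $S\cap W=\emptyset$, then $S$ is a union of four cliques by (d).

Otherwise, one of $a_0,b_0$ belongs to $A$ and the other to $B$. Then $W\subseteq S$, and $(A,B)$ is a separated pair of $G$ with interface $S\setminus W$. The vertices of $W$ are isolated in $G'[S]$. Hence $S$ is a union of $k$ cliques if and only if $S\setminus W$ is a union of three cliques. All the pairs $(A_I,B_I)$ fall under this second case. We conclude that $G'\in\G_k$ if and only if $\Phi$ is true. The whole construction takes polynomial time.
\end{proof}

\end{document}
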